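\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ka}{\|\langle k,\alpha\rangle\|_{\T}}

\begin{document}

\title[Spectrum for general analytic potentials]{The spectrum of non-self-adjoint quasi-periodic operators with general analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the spectrum of long-range quasi-periodic operators on $\ell^2(\Z^d)$ with any continuous hopping symbol and any complex analytic one-phase potential, for all rationally independent frequencies. This extends a theorem of Wang, You and Zhou, in which the potential is a single exponential. If the symbol is analytic too, a point is in the resolvent set exactly when a complexified determinant exponent is affine near the origin. In particular, Avila's criterion for uniform hyperbolicity holds for Schr\"odinger cocycles with any number of frequencies.
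\end{abstract}
\maketitle

\section{Introduction}

Non-Hermitian quasicrystals are modelled by quasi-periodic operators with complex potentials or non-reciprocal hopping. Their spectra can be curves or planar regions, and can leave the real axis abruptly when a parameter is varied. Even locating the spectrum is a serious problem.

Such operators also enter the self-adjoint theory, through complexification of the phase. Avila \cite{Av} proved that a one-frequency analytic $\mathrm{SL}(2,\C)$ cocycle with positive Lyapunov exponent is uniformly hyperbolic if and only if the exponent is affine in the imaginary part of the phase near zero. Avila, Jitomirskaya and Sadel \cite{AJS} extended this to one-frequency cocycles of any size.

The basic solvable model is the Laplacian on $\Z^d$ with potential $\lambda e^{2\pi i(\omega+\langle n,\alpha\rangle)}$, studied by Sarnak \cite{Sar} and Boca \cite{Boca}. It belongs to the family
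\begin{equation}\label{H}
(H_\omega u)(n)=\sum_{k\in\Z^d}v_ku(n-k)+W(\omega+\langle n,\alpha\rangle)u(n),\qquad n\in\Z^d.
\end{equation}
Here $v_k$ are the Fourier coefficients of $V\in C(\T^d,\C)$, and $\alpha\in\T^d$ is always rationally independent, that is, $1,\alpha_1,\dots,\alpha_d$ are independent over $\mathbb Q$. Let $R(V)$ be the range of $V$, and let $G(z)=\int_{\T^d}\log|z-V(\theta)|\,d\theta$. Wang, You and Zhou proved the following.

\begin{theorem}[\cite{WYZ}]\label{old}
Let $W(\omega)=\lambda e^{2\pi i\omega}$ with $\lambda\ne0$. Suppose that $V$ is H\"older continuous and that $\log|z-V|\in L^1(\T^d)$ for every $z$. Then
\begin{equation}\label{formula}
\sigma(H_\omega)=\{z:G(z)=\log|\lambda|\}\cup\{z\in R(V):G(z)>\log|\lambda|\}.
\end{equation}
\end{theorem}

\begin{remark}
The proof uses that the dual eigenvalue equation is a first-order recursion. For a general analytic $W$ the dual operator has infinite range and no transfer matrix. Li, Wang, You and Zhou \cite{LWYZ} recently characterized the spectrum of such operators by a center cocycle, in a perturbative regime.
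\end{remark}

\subsection{Main results}
Let $W(\omega)=\sum_kw_ke^{2\pi ik\omega}$ be any analytic function $\T\to\C$. The dual of \eqref{H}, with $W$ replaced by $W(\cdot+iy)$, is
\[
(\widehat H_{\theta,y}u)(n)=\sum_{k\in\Z}w_ke^{-2\pi ky}u(n-k)+V(\theta+n\alpha)u(n),\qquad n\in\Z.
\]
Let $\Phi_N(z;\theta,y)$ be the logarithm of the volume spanned by the vectors $(\widehat H_{\theta,y}-z)\delta_n$, $0\le n<N$. For small $y$ put
\[
L(z;y)=\lim_{N\to\infty}\frac1N\int_{\T^d}\Phi_N(z;\theta,y)\,d\theta,\qquad
L_-(z)=\limsup_{N\to\infty}\frac1N\min_\theta\Phi_N(z;\theta,0).
\]
We call a function \emph{regular} if it is finite and affine in a neighborhood of the origin.

\begin{theorem}\label{thmA}
Let $V\in C(\T^d,\C)$ and $W\in C^\omega(\T,\C)$. Then for every $\omega$,
\[
\sigma(H_\omega)=\{z:L(z;\cdot)\text{ is not regular}\}\cup\{z:L_-(z)<L(z;0)\}.
\]
\end{theorem}

The second set records a failure of uniformity in $\theta$. Our principal result is that, for analytic $V$, phase averages detect this failure too. Let $L(z;x,y)$ be defined as above with $V(\cdot+ix)$ in place of $V$, where $x\in\R^d$ is small.

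\begin{theorem}\label{thmB}
Let $V\in C^\omega(\T^d,\C)$ and $W\in C^\omega(\T,\C)$. Then for every $\omega$,
\[
\sigma(H_\omega)=\{z:\ (x,y)\mapsto L(z;x,y)\text{ is not regular}\}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item No arithmetic condition, smallness or finite range is assumed.
\item If $d=1$ and $V$ or $W$ is a trigonometric polynomial, a transfer matrix exists and Theorem \ref{thmB} is essentially contained in \cite{Av,AJS}. To our knowledge it is new otherwise, even for self-adjoint Schr\"odinger operators on $\Z^d$, $d\ge2$.
\item For $W=0$, $L$ is the Ronkin function of $z-V$, which is affine exactly off the amoeba \cite{PR}. Theorem \ref{thmB} is a noncommutative form of this fact.
\item We do not know whether Theorem \ref{thmB} holds for potentials with several phases when $d\ge2$. Our proof needs a one-dimensional dual lattice.
\end{enumerate}
\end{remark}

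\subsubsection{Sarnak's potential}
For $W=\lambda e^{2\pi i\omega}$ one finds $L(z;y)=\max\{G(z),\log|\lambda|-2\pi y\}$. Theorem \ref{thmA} then gives Theorem \ref{old} with both of its hypotheses removed.

\begin{corollary}\label{sarnak}
If $W(\omega)=\lambda e^{2\pi i\omega}$, $\lambda\neq0$, then \eqref{formula} holds for every continuous $V$.
\end{corollary}

This special case can also be derived from the theory of two-term operators with a shift, due to Antonevich and Lebedev \cite{AL}. The novelty of Theorem \ref{thmA} lies in the generality of $W$.

\subsubsection{Multi-frequency Schr\"odinger and Hatano--Nelson operators}
For $g\in\R$ and $V\in C^\omega(\T^d,\C)$ consider
\begin{equation}\label{HN}
(H^gu)(n)=e^{g}u(n+1)+e^{-g}u(n-1)+V(\theta+n\alpha)u(n),\qquad n\in\Z.
\end{equation}
Let $\Lambda(z;x)$ be the Lyapunov exponent of the cocycle $\left(\begin{smallmatrix}z-V(\theta+ix)&-1\\1&0\end{smallmatrix}\right)$.

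\begin{corollary}\label{hn}
For every $d\ge1$ and every $\theta$,
\[
\sigma(H^g)=\{z:\Lambda(z;0)=|g|\}\cup\{z:\Lambda(z;0)>|g|,\ \Lambda(z;\cdot)\text{ is not regular}\}.
\]
\end{corollary}

\begin{remark}
In \cite{WWYZ}, $\sigma(H^g)$ is expressed through $\Lambda(z;0)$ and $\sigma(H^0)$. Corollary \ref{hn} identifies $\sigma(H^0)$ as well. The complement of $\sigma(H^0)$ is the set of uniform hyperbolicity \cite{GJYZ}. Hence a multi-frequency analytic Schr\"odinger cocycle with positive exponent is uniformly hyperbolic if and only if it is regular.
\end{remark}

\subsection{Methods of the proof}
Gram determinants take the place of transfer matrices. They are subadditive and plurisubharmonic, whatever the range of the operator. Regularity in $y$ makes the inverse Gram matrix decay wherever the determinant is large. This is a variant of the Cramer's rule argument of \cite{BG}, and it yields Theorem \ref{thmA}.

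Theorem \ref{thmB} is harder. The proof in \cite{AJS} finds complex shifts at which the cocycle is dominated, and for $d\ge2$ such shifts need not exist \cite{DK}. We show instead that $\int\Phi_N=NL+O(1)$ along a sequence of scales. We use an avalanche principle in the spirit of Goldstein and Schlag \cite{GS}. Multiscale arguments for arbitrary frequency vectors go back to Bourgain \cite{Bou}. Here all the scales are summed at once, using the fact that Fourier modes of size at most $K$ are active at only $O(\log K)$ dyadic scales. Finally, the $O(1)$ bound limits the Riesz mass of $\Phi_N$, while non-invertibility would create mass along a dense orbit.

\subsection{Some explicit examples}
In both examples $V$ is only continuous, and the dual operator may have infinite range. The first one reduces to a two-term operator.

\begin{example}\label{ex1}
Let $W(\omega)=\lambda e^{2\pi i\omega}/(1-\mu e^{2\pi i\omega})$ with $0<|\mu|<1$. Put $\widetilde G(z)=\log|\mu|+G(z+\lambda/\mu)$. Then
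\[
\sigma(H_\omega)=\{G=\widetilde G\}\cup\big(R(V)\cap\{G>\widetilde G\}\big)\cup\big((R(V)-\lambda/\mu)\cap\{G<\widetilde G\}\big).
\]
\end{example}

\begin{example}\label{ex2}
Let $W(\omega)=\sum_{k\ge1}w_ke^{2\pi ik\omega}$. Suppose that for some $c,t>0$,
\[
\sum_{k\ge1}|w_k|e^{kt}<c\qquad\text{and}\qquad\int_{\T^d}\log^+\frac{c}{|z-V(\theta)|}\,d\theta<t\quad\text{for all }z.
\]
Then $\sigma(H_\omega)=R(V)$. In particular, the spectrum is real if $V$ is real.
\end{example}

For $W=\lambda e^{2\pi i\omega}$, taking $c$ large gives the whole range $|\lambda|<e^{\inf G}$ below the $\mathcal{PT}$ symmetry breaking threshold of \cite{WYZ}. See \cite{Iso} for related isospectrality results on $\Z$.

\section{Preliminaries}
On $\R^d$ and $\Z^d$, $|\cdot|$ is the maximum norm. We write $\|t\|_\T=\operatorname{dist}(t,\Z)$.

\subsection{Aubry duality}
Let $\mathcal A=C(\T^d)\rtimes_\alpha\Z$. This is the universal $C^*$-algebra generated by commuting unitaries $M_1,\dots,M_d$ and a unitary $S$ with $M_jS=e^{2\pi i\alpha_j}SM_j$. It is simple, and $\tau(\sum_kS^ka_k(M))=\int a_0$ defines a faithful trace \cite[Ch.~VIII]{Dav}. So every unital representation of $\mathcal A$ preserves spectra.

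On $\ell^2(\Z)$, let $S\delta_n=\delta_{n+1}$ and $a(M)\delta_n=a(\theta+n\alpha)\delta_n$. On $\ell^2(\Z^d)$, let $M_j$ be the $j$-th shift and $S$ the multiplication by $e^{-2\pi i(\omega+\langle n,\alpha\rangle)}$. The element $V(M)+\sum_kw_kS^{-k}$ is represented by the transpose of $\widehat H_{\theta,0}$ in the first case and by $H_\omega$ in the second. Hence $\sigma(H_\omega)=\sigma(\widehat H_{\theta,0})$ for all $\omega,\theta$.

\subsection{Gram determinants}
We call $A=\sum_kS^ka_k(M)\in\mathcal A$ \emph{admissible} if $\|a_k\|_\infty\le Ce^{-2\pi h|k|}$ for some $h>0$. We call it \emph{analytic} if the $a_k$ extend holomorphically to $|\Im\zeta|<h$ with the same bound. Our theorems concern $A=V(M)-z+\sum_kw_kS^k$, but we prove them for all such $A$.

Write $\zeta=\theta+ix$, with $x=0$ if $A$ is only admissible. For $|y|<h$ and finite $I\subset\Z$ put
\[
A(\zeta,y)\delta_n=\sum_ke^{-2\pi ky}a_k(\zeta+n\alpha)\delta_{n+k},\qquad
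\Phi_I(\zeta,y)=\log\Big\|\bigwedge_{n\in I}A(\zeta,y)\delta_n\Big\|.
\]
Thus $\Phi_I=\frac12\log\det Q_I$, where $Q_I$ is the restriction of $Q=A(\zeta,y)^*A(\zeta,y)$ to $I\times I$. We have $\Phi_{I+1}(\zeta,y)=\Phi_I(\zeta+\alpha,y)$, and $\Phi_{I\cup J}\le\Phi_I+\Phi_J$ for disjoint $I,J$. So, with $\Phi_N=\Phi_{[0,N-1]}$,
\[
L(x,y):=\lim_N\frac1N\int\Phi_N(\theta+ix,y)\,d\theta=\inf_N\frac1N\int\Phi_N(\theta+ix,y)\,d\theta.
\]
We define $L_-$ as in the introduction. Clearly $L_-\le L(0,0)$.

\subsection{Upper bounds and plurisubharmonic functions}
The next lemma is Furman's theorem \cite{Fur} with a parameter. Its proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{furman}
Let $X$ be compact, and let $\varphi_N:\T^d\times X\to[-\infty,\infty)$ be continuous with $\varphi_{N+N'}(\theta,p)\le\varphi_N(\theta,p)+\varphi_{N'}(\theta+N\alpha,p)$. If $f:X\to\R$ is continuous and $f(p)>\lim\frac1N\int\varphi_N(\theta,p)\,d\theta$ for all $p$, then $\varphi_N(\theta,p)\le Nf(p)+C$ for all $N,\theta,p$.
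\end{lemma}

We also use three standard facts \cite{Dem}. The logarithm of the norm of a holomorphic map into a Hilbert space is plurisubharmonic. The mean of a periodic plurisubharmonic function over the torus $\Im\zeta=x$ is convex in $x$. Finally, let $U$ be plurisubharmonic, let $\mu=\Delta U$, and let $m(t)$ be the mean of $U$ over the Euclidean sphere $\partial B(p,t)\subset\C^d$. Then Lelong's monotonicity theorem gives
\begin{equation}\label{lelong}
m(s)-m(t)\le C_d\,s^{2-2d}\mu(B(p,s))\log(s/t),\qquad 0<t<s.
\end{equation}

\section{Proof of Theorem \ref{thmA}}
The theorem follows from duality and the next two propositions.

\begin{proposition}\label{easy}
Let $A$ be admissible and invertible. Then $L(0,\cdot)$ is regular and $L_-=L(0,0)$. If $A$ is analytic, then $L$ is regular as a function of $(x,y)$.
\end{proposition}

\begin{proposition}\label{patch}
Let $A$ be admissible, with $L(0,\cdot)$ finite and affine on $[-y_0,y_0]$, where $0<y_0<h$. Put $b=2\pi y_0$ and $\gamma=b/100$. There is $N_0$ such that, if
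$\min_\theta\Phi_N(\theta,0)\ge N(L(0,0)-\gamma)$ for some $N\ge N_0$, then $A$ is invertible.
\end{proposition}

\subsection{Proof of Proposition \ref{easy}}
The family
\[
B(\zeta,\xi)=\sum_ke^{2\pi ik\xi}S^k\,a_k(\cdot+\zeta)(M)\in\mathcal A
\]
is holomorphic and invertible near $0$. If $A$ is only admissible, we keep $\zeta=0$. Let $\varphi=\frac12\tau(\log B^*B)$, the logarithm of the Fuglede--Kadison determinant \cite{FK}. Then $d\varphi=\Re\,\tau(B^{-1}dB)$. Real translations of $(\zeta,\xi)$ act by $\tau$-preserving automorphisms. So the coefficients of the holomorphic form $\tau(B^{-1}dB)$ are invariant under real translations, and are therefore constant. Thus $\varphi$ is affine.

Fix a small $(x,y)$. Then $Q\ge c>0$, and the entries of $Q$ decay exponentially off the diagonal. Hence, for any polynomial $p$ and uniformly in $\theta$,
\[
\operatorname{tr}p(Q_{[0,N-1]})=\sum_{n=0}^{N-1}p(Q)(n,n)+o(N)=N\tau(p(B^*B))+o(N),
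\]
where $B=B(ix,iy)$. The second equality is unique ergodicity. Approximating $\log$ by polynomials on $[c,\|Q\|]$ shows that $\Phi_N/N\to\varphi(ix,iy)$ uniformly in $\theta$. All the claims follow. \qed

\subsection{Decay of the inverse Gram matrix}
Until the end of Section \ref{secB} we assume that $L$ is finite and affine on
\begin{equation}\label{box}
\{|x|\le2r,\ |y|\le y_0\},\qquad 2r,\,y_0<h,\quad r\le1.
\end{equation}
Here $r=0$ is allowed, and $b,\gamma$ are as in Proposition \ref{patch}. An omitted argument $y$ means $y=0$. By Lemma \ref{furman}, for each $\epsilon>0$ and all intervals $I$,
\begin{equation}\label{upper}
\Phi_I(\theta+ix,y)\le|I|(L(x,y)+\epsilon)+C_\epsilon\qquad\text{on \eqref{box}}.
\end{equation}

\begin{lemma}\label{decay}
Let $I$ be an interval with $\Phi_I(\zeta)>-\infty$, where $\zeta=\theta+ix$ and $|x|\le2r$. Then for $m,n\in I$,
\[
|Q_I^{-1}(m,n)|\le C\exp\Big(-b|m-n|+2\gamma|I|+2\big(|I|L(x)-\Phi_I(\zeta)\big)\Big).
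\]
\end{lemma}

\begin{proof}
By Cramer's rule, $|Q_I^{-1}(m,n)|=|D|e^{-2\Phi_I(\zeta)}$, where $D$ is the minor of $Q$ with rows $I\setminus\{n\}$ and columns $I\setminus\{m\}$. Since
\[
\langle A(\zeta,-y)\delta_i,A(\zeta,y)\delta_j\rangle=e^{2\pi y(j-i)}Q(i,j),
\]
the Cauchy--Schwarz inequality in the exterior power gives
\[
e^{2\pi y(n-m)}|D|\le\exp\big(\Phi_{I\setminus\{n\}}(\zeta,-y)+\Phi_{I\setminus\{m\}}(\zeta,y)\big).
\]
Take $y=\pm y_0$ with the sign of $n-m$. Each index set on the right is a union of two intervals. Now apply \eqref{upper} with $\epsilon=\gamma$, and use $L(x,y)+L(x,-y)=2L(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{patch}}
Fix $\theta$. Let $I_n$ be the interval of length $N$ starting at $n-\lfloor N/2\rfloor$. Define a bounded band matrix $\Gamma$ by $\Gamma\delta_n=Q_{I_n}^{-1}\delta_n$, extended by zero. Then $E=Q\Gamma-1$ satisfies $E(m,n)=0$ for $m\in I_n$. For $m\notin I_n$ we have $|m-n|\ge N/2$. Since $|Q(m,i)|\le Ce^{-b|m-i|}$, Lemma \ref{decay} gives
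\[
|E(m,n)|\le CNe^{-b|m-n|+4\gamma N}.
\]
By Schur's test, $\|E\|<1$ for large $N$. So the self-adjoint operator $Q$ is onto, and $A^*A$ is invertible in $\mathcal A$. The isometry $Y=A(A^*A)^{-1/2}$ satisfies $\tau(1-YY^*)=0$, so it is unitary. Hence $A$ is invertible. \qed

\section{Proof of Theorem \ref{thmB}}\label{secB}
By Proposition \ref{easy}, it remains to prove the following.

\begin{proposition}\label{hard}
If $A$ is analytic and $L$ is regular as a function of $(x,y)$, then $A$ is invertible.
\end{proposition}

Assume \eqref{box} with $r>0$. For $|\Im\zeta|,|x|\le2r$ put
\[
u_N(\zeta)=\frac{\Phi_N(\zeta)}N-L(\Im\zeta),\qquad
\eta_N(x)=\int u_N(\theta+ix)\,d\theta,\qquad
\epsilon_N=\sup_{N'\ge N}\ \sup_\zeta u_{N'}(\zeta).
\]
Since $L$ is affine, $u_N$ is plurisubharmonic and $\eta_N$ is convex. Also $0\le\eta_{2N}\le\eta_N\le\epsilon_N$, and $\epsilon_N\to0$ by \eqref{upper}. Integrals, norms and Fourier coefficients are taken on a torus $\Im\zeta=x$, and constants do not depend on $x$. As $u_N\le\epsilon_N$ has nonnegative mean,
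\begin{equation}\label{L1}
\|u_N\|_1\le2\epsilon_N.
\end{equation}

The difference $\Phi_{[0,N]}-\Phi_{[1,N]}$ is the logarithm of the distance from $A\delta_0$ to the span of $A\delta_1,\dots,A\delta_N$. Its mean therefore decreases in $N$, and by Ces\`aro summation the limit is $L(x)$. So $\Phi_{N+1}-\Phi_N$ and $\Phi_{N+1}-\Phi_N(\cdot+\alpha)$ are both bounded above by a constant and have mean at least $L(x)$. It follows that $\|u_N(\cdot+\alpha)-u_N\|_1\le C/N$, whence
\begin{equation}\label{inv}
|\widehat u_N(k)|\le\frac{C}{N\ka},\qquad k\ne0.
\end{equation}

\subsection{Comparison of scales}
Write $D_Nf=f(\cdot+N\alpha)-f$, and define $\kappa_N$ by
\begin{equation}\label{kappa}
u_{2N}=u_N+\tfrac12D_Nu_N-\kappa_N.
\end{equation}
Subadditivity gives $\kappa_N\ge0$, and $\int\kappa_N=\eta_N-\eta_{2N}$.

\begin{lemma}\label{AP}
There is $N_*$ such that, if $N\ge N_*$ and $u_{4N}(\zeta)\ge-\gamma$, then
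\[
\kappa_{2N}(\zeta)\le\tfrac12\kappa_N(\zeta+N\alpha)+e^{-bN}.
\]
\end{lemma}

\begin{proof}
For consecutive intervals $J_1,J_2,J_3$ with union $I$, put
\[
\mathcal I(J_1,J_2,J_3)=\Phi_{J_1\cup J_2}+\Phi_{J_2\cup J_3}-\Phi_{J_2}-\Phi_I.
\]
Let $\Gamma=Q_I^{-1}$, and let $\Gamma_{ij}$ be its $J_i\times J_j$ block. Jacobi's identity $\det Q_{I\setminus J}=\det Q_I\det\Gamma_J$ gives
\[
\mathcal I=-\tfrac12\log\det(1-BB^*),\qquad B=\Gamma_{11}^{-1/2}\Gamma_{13}\Gamma_{33}^{-1/2}.
\]
As $\Gamma\ge\|Q\|^{-1}$, the Hilbert--Schmidt norms satisfy $\|B\|_{HS}\le C\|\Gamma_{13}\|_{HS}$. Moreover $\mathcal I\le\|B\|_{HS}^2$ whenever $\|B\|_{HS}^2\le\frac12$.

Split $[0,4N-1]$ into intervals $I_1,\dots,I_4$ of length $N$. From the definitions,
\[
4N\kappa_{2N}(\zeta)-2N\kappa_N(\zeta+N\alpha)=\mathcal I(I_1,I_2,I_3\cup I_4)+\mathcal I(I_2,I_3,I_4).
\]
By hypothesis $\Phi_{4N}\ge4N(L-\gamma)$. Subadditivity and \eqref{upper} then give $\Phi_{I_2\cup I_3\cup I_4}\ge3NL-5\gamma N-C$. For both terms on the right, Lemma \ref{decay} therefore bounds the entries of $\Gamma_{13}$ by $Ce^{-bN+16\gamma N}$. So each term is at most $CN^2e^{-3bN/2}$.
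\end{proof}

For $n\ge1$ let $\mathcal D_n=\{n,2n,4n,\dots\}$ and $F_n=\sum_{N\in\mathcal D_n}|D_Nu_N|$.

\begin{lemma}\label{halve}
If $n\ge N_*$ and $\epsilon_n\le\gamma$, then
\[
\eta_{2n}\le\tfrac12\eta_n+Ce^{-bn}+2\int(F_n-\gamma)_+.
\]
\end{lemma}

\begin{proof}
We may assume $F_n\in L^1$. Sum \eqref{kappa} over $\mathcal D_N$, where $N\in\mathcal D_n$. By \eqref{L1}, almost everywhere,
\[
0\le\sum_{N'\in\mathcal D_N}\kappa_{N'}=u_N+\frac12\sum_{N'\in\mathcal D_N}D_{N'}u_{N'}.
\]
Hence $u_N\ge-F_n/2$ for all $N\in\mathcal D_n$, and $\sum_{N\in\mathcal D_n}\kappa_N\le\gamma+F_n/2$.

Let $E=\{F_n>2\gamma\}$. Off $E$, Lemma \ref{AP} applies to every $N\in\mathcal D_n$. On $E$ we have $\sum_{N\in\mathcal D_n}\kappa_{2N}\le F_n\le2(F_n-\gamma)$. Therefore
\[
\eta_{2n}=\sum_{N\in\mathcal D_n}\int\kappa_{2N}\le\frac12\sum_{N\in\mathcal D_n}\int\kappa_N+Ce^{-bn}+2\int(F_n-\gamma)_+.
\]
The sum on the right equals $\eta_n$.
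\end{proof}

\subsection{Fourier estimates}
Let $\Pi_K$ denote the Fourier partial sum over $|k|\le K$.

\begin{lemma}\label{fourier}
Suppose that $\epsilon_N\le1$, and that $\eta_N\le\eta$ on a cube $\{x':|x'-x|\le2\rho\}\subset\{|x'|\le2r\}$. Then on the torus $\Im\zeta=x$, for $k\ne0$ and $K\ge2$,
\[
|\widehat u_N(k)|\le C\Big(\frac{\eta}{\rho|k|}+e^{-\rho|k|}\Big),\qquad
\|u_N-\Pi_Ku_N\|_1\le\frac{C(\log K)^{d-1}}{\rho}\Big(\frac{\eta}{\sqrt K}+e^{-\rho K}\Big).
\]
\end{lemma}

\begin{proof}
Replacing $\det Q_I$ by $\det Q_I+t$ and letting $t\downarrow0$, we may assume that $u_N$ is smooth. Freeze all the variables except the $j$-th, which we write as $\theta_j+i(x_j+s)$. We get a subharmonic function of $\theta_j+is$. Its Fourier coefficients $c_l(s)$ in $\theta_j$ satisfy
\[
|c_l''-(2\pi l)^2c_l|\le c_0'',
\]
because its Laplacian is nonnegative. The Dirichlet Green's function of this equation on $[-\rho,\rho]$ is at most $1/(4\pi|l|)$ in absolute value. Hence
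\begin{equation}\label{onevar}
|c_l(0)|\le\frac{m_1}{|l|}+m_2e^{-\rho|l|},\qquad l\ne0,
\end{equation}
where $m_1=c_0'(\rho)-c_0'(-\rho)$ and $m_2$ is the sum of the $L^1(d\theta_j)$ norms at $s=\pm\rho$. Integrate over the frozen real variables. Convexity and $0\le\eta_N\le\eta$ give $\int m_1\le2\eta/\rho$, and \eqref{L1} gives $\int m_2\le C$. Choosing $j$ with $|k_j|=|k|$ proves the first bound.

Let $\Pi^j_K$ be the partial sum in $\theta_j$ alone. By \eqref{onevar}, Parseval's identity in $\theta_j$, and integration over the other variables,
\[
\|u_N-\Pi_K^ju_N\|_1\le C\rho^{-1}\big(\eta K^{-1/2}+e^{-\rho K}\big).
\]
The second bound follows, since $\Pi_K=\Pi^1_K\cdots\Pi^d_K$ and each factor has norm $O(\log K)$ on $L^1$.
\end{proof}

Call $N$ \emph{$K$-active} if $K^{-9d}\le N\ka\le K^{9d}$ for some $k$ with $0<|k|\le K$.

\begin{lemma}\label{active}
For $K\ge2$ and any $n$, at most $C_d\log K$ elements of $\mathcal D_n$ are $K$-active.
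\end{lemma}

\begin{proof}
Take $\alpha\in[0,1)^d$. For $0<|k|\le K$ let $\mathbf k=(k,p)\in\Z^{d+1}$, where $p$ is the integer nearest to $\langle k,\alpha\rangle$. The linear form $\ell(\mathbf k)=\langle k,\alpha\rangle-p$ satisfies $|\ell(\mathbf k)|=\ka>0$.

List these vectors by increasing $|\ell|$, and mark each one that is not in the span of its predecessors. At most $d+1$ vectors are marked. Given $\mathbf k$, let $\mathbf k'$ be the last marked vector that does not come after it. Then $\mathbf k$ is a combination of the marked vectors up to $\mathbf k'$. By Cramer's rule the coefficients are $O(K^{d+1})$. Hence
\[
|\ell(\mathbf k')|\le|\ell(\mathbf k)|\le CK^{d+1}|\ell(\mathbf k')|.
\]
So all $K$-active $N$ lie in $d+1$ intervals, each with ratio of endpoints at most $CK^{19d+1}$.
\end{proof}

\subsection{The rate of convergence}

\begin{lemma}\label{rate}
There is $n_0$ such that $N\eta_N(x)\le2n_0$ for all $|x|\le r$ and all large $N\in\mathcal D_{n_0}$.
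\end{lemma}

\begin{proof}
Put
\[
\beta=\frac1{32d},\qquad K_j=2^{8\beta j},\qquad r_j=r(1+2^{-\beta j}),\qquad\rho_j=\frac{r_j-r_{j+1}}2=c\,2^{-\beta j}.
\]
Choose $j_0$ large, and then $n_0\ge N_*$ with $\epsilon_{n_0}\le2^{-j_0}\le\gamma$. The constants below do not depend on $j_0$ or $n_0$. Let $N_j=2^jn_0$. We prove by induction on $j\ge j_0$ that
\begin{equation}\label{ind}
\eta_{N_j}(x)\le B_j2^{-j}\quad\text{for }|x|\le r_j,\qquad\text{with }B_j\le2.
\end{equation}
This holds for $j=j_0$ with $B_{j_0}=1$. Suppose that it holds up to $j$, and fix $|x|\le r_{j+1}$. Below, $N$ ranges over $\mathcal D_{N_j}$. For $j_0\le i\le j$, Lemma \ref{fourier} applies to $u_N$ with $\rho=\rho_i$ and $\eta=2^{1-i}$. Decompose
\[
u_N=\Pi_{K_j}u_N+\sum_{i\ge j}f_{N,i},\qquad f_{N,i}=(\Pi_{K_{i+1}}-\Pi_{K_i})u_N.
\]
For $k\neq0$ write $t=N\ka$. The operator $D_N$ multiplies the $k$-th Fourier coefficient by a number of modulus at most $C\min\{1,t\}$. It annihilates constants.

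\smallskip
\textbf{Low modes.} Let $K_i<|k|\le K_{i+1}$ with $j_0\le i<j$. Since $\rho_iK_i=c\,2^{7\beta i}$, Lemma \ref{fourier} gives $|\widehat u_N(k)|\le C2^{-i}$. For $|k|\le K_{j_0}$, \eqref{L1} gives the same bound with $i=j_0$. Taking the geometric mean with \eqref{inv}, we get
\[
|\widehat{D_Nu_N}(k)|\le C2^{-i/2}\,t^{-1/2}\min\{1,t\}.
\]
The values of $t$ form a dyadic progression, so the sum over $N$ is at most $C2^{-i/2}$. As $K_i^d=2^{i/4}$, for large $j_0$ we obtain
\begin{equation}\label{low}
\sum_N\|D_N\Pi_{K_j}u_N\|_\infty\le C\sum_{i\ge j_0}2^{i/4}2^{-i/2}\le\gamma.
\end{equation}

\smallskip
\textbf{High modes.} Let $i\ge j$. Lemma \ref{fourier} with $\rho=\rho_j\ge c\,2^{-\beta i}$ gives
\[
\|f_{N,i}\|_1\le Ci^{d-1}2^{\beta i}\big(2^{-j}2^{-4\beta i}+e^{-c2^{7\beta i}}\big)\le Ci^{d-1}2^{-j-3\beta i}.
\]
We use this bound for the $K_{i+1}$-active $N$. By Lemma \ref{active} there are at most $Ci$ of them.

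For the other $N$, every mode of $f_{N,i}$ has $t\notin[K_{i+1}^{-9d},K_{i+1}^{9d}]$. By \eqref{L1} and \eqref{inv}, the corresponding coefficient of $D_Nf_{N,i}$ is at most $C\min\{t,1/t\}$. Summing over these $N$ and over $k$ gives at most $CK_{i+1}^{-8d}\le C2^{-2i}$. Hence
\begin{equation}\label{high}
\sum_N\sum_{i\ge j}\|D_Nf_{N,i}\|_1\le C\sum_{i\ge j}\big(i^d2^{-j-3\beta i}+2^{-2i}\big)\le C2^{-j-\beta j}.
\end{equation}

By \eqref{low} and \eqref{high}, $\int(F_{N_j}-\gamma)_+\le C2^{-j-\beta j}$. Lemma \ref{halve} now gives \eqref{ind} at $j+1$ with $B_{j+1}=B_j+C2^{-\beta j}$. If $j_0$ is large, then $1+C\sum_{j\ge j_0}2^{-\beta j}\le2$, and the induction is complete.
\end{proof}

\subsection{Proof of Proposition \ref{hard}}
Suppose that $A$ is not invertible. Fix a small $s>0$, and then take $N\in\mathcal D_{n_0}$ large. The constants below do not depend on $s$ or $N$.

By Proposition \ref{patch} there is $\theta_N\in\T^d$ with $u_N(\theta_N)<-\gamma$. The holomorphic map $\zeta\mapsto\bigwedge_{n=0}^{N-1}A(\zeta)\delta_n$ has norm at most $e^{CN}$. By Cauchy's estimate, $u_N\le-\gamma/2$ on the ball $B(\theta_N,t_N)$, where $t_N=e^{-C_1N}$.

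Let $U=2Nu_{2N}$ and $\mu=\Delta U$. Consider $p=\theta_N-l\alpha$ with $0\le l\le N$. Cut $[0,2N-1]$ at $l$ and $l+N$, and apply \eqref{upper} with $\epsilon=\gamma/8$ to the two outer pieces. This gives
\[
U\le-\gamma N/3\qquad\text{on }B(p,t_N).
\]
The mean of $U$ over $\partial B(p,s)$ is at least its mean over $B(p,s)$, which is $o(N)$ by \eqref{L1}. So \eqref{lelong} yields
\[
\mu(B(p,s))\ge c\,s^{2d-2}.
\]
For large $N$ the points $p$ are $s$-dense in $\T^d$. Hence at least $cs^{-d}$ of the balls $B(p,s)$ are pairwise disjoint, and
\begin{equation}\label{mass}
\mu\{|\Im\zeta|\le s\}\ge c\,s^{d-2}.
\end{equation}

On the other hand, let $\overline U=2N\eta_{2N}$. By Lemma \ref{rate}, $0\le\overline U\le2n_0$ on $|x|\le r$. Being convex, $\overline U$ is $Cn_0$-Lipschitz on $|x|\le r/2$. Take a smooth $\chi\ge0$ that equals $1$ on $|x|\le s$, vanishes for $|x|\ge2s$, and satisfies $|\nabla\chi|\le C/s$. Then
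\[
\mu\{|\Im\zeta|\le s\}\le\int\chi(\Im\zeta)\,d\mu=-\int\nabla\chi\cdot\nabla\overline U\,dx\le Cn_0s^{d-1}.
\]
For small $s$ this contradicts \eqref{mass}. This proves Proposition \ref{hard} and Theorem \ref{thmB}. \qed

\section{Proof of the corollaries}

\subsection{Proof of Corollary \ref{sarnak}}
Apply the following lemma with $a_0=V-z$ and $a_1=\lambda$.

\begin{lemma}\label{two}
Let $a_0,a_1\in C(\T^d,\C)$ and $G_j=\int\log|a_j|\in[-\infty,\infty)$. Then $a_0(M)+Sa_1(M)$ is invertible if and only if, for $j=0$ or $j=1$, $a_j$ has no zeros and $G_j>G_{1-j}$.
\end{lemma}

\begin{proof}
Expanding the exterior product, we find
\[
e^{2\Phi_N(\theta,y)}=\sum_{l=0}^N\ \prod_{0\le n<l}|a_0(\theta+n\alpha)|^2\prod_{l\le n<N}|e^{-2\pi y}a_1(\theta+n\alpha)|^2.
\]
Lemma \ref{furman} bounds the products from above, and the terms $l=0,N$ give lower bounds. Thus $L(0,y)=\max\{G_0,G_1-2\pi y\}$, which is regular exactly when $G_0\ne G_1$.

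Let $G_0>G_1$. If $a_0$ has no zeros, the term $l=N$ and unique ergodicity give $L_-=G_0$. If $a_0(\theta)=0$, only the term $l=0$ survives at $\theta$, so $L_-\le G_1<G_0$. The case $G_1>G_0$ is symmetric. Now apply Propositions \ref{easy} and \ref{patch}.
\end{proof}

\subsection{Proof of Corollary \ref{hn}}
The operator \eqref{HN} is $\widehat H_{\theta,0}$ for $w_{\pm1}=e^{\mp g}$ and all other $w_k=0$. Put $g'=g+2\pi y$. The vectors $A(\zeta,y)\delta_n$, $0\le n<N$, form a matrix with rows $-1,\dots,N$. Deleting two rows $i<j$ leaves a block triangular matrix. So the Cauchy--Binet formula gives
\[
e^{2\Phi_N}=\sum_{-1\le i<j\le N}e^{2g'(i+1)-2g'(N-j)}|f_{ij}|^2.
\]
Here $f_{ij}$ is the determinant of $H^0-z$ at the phase $\zeta$, restricted to $[i+1,j-1]$. Up to sign it is an entry of a transfer matrix of length $j-i-1$. Lemma \ref{furman} therefore gives $L\le\max\{\Lambda(z;x),|g'|\}$.

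Conversely, the terms $(i,j)=(-1,0)$ and $(N-1,N)$ give $L\ge|g'|$. The four terms with $i\in\{-1,0\}$ and $j\in\{N-1,N\}$ contain all the entries of the $N$-step transfer matrix, so $L\ge\Lambda(z;x)$. Hence
\[
L(z;x,y)=\max\{\Lambda(z;x),|g+2\pi y|\}.
\]
The function $\Lambda(z;\cdot)\ge0$ is convex, hence continuous. So $L$ is regular if $\Lambda(z;0)<|g|$, and is not regular if $\Lambda(z;0)=|g|$. If $\Lambda(z;0)>|g|$, it is regular exactly when $\Lambda(z;\cdot)$ is. Theorem \ref{thmB} completes the proof. \qed

\section{Proofs for the explicit examples}

\begin{proof}[Proof of Example \ref{ex1}]
Here $A=V(M)-z+\lambda S(1-\mu S)^{-1}$. Thus
\[
(1-\mu S)A=(V(M)-z)+S\big(\lambda+\mu z-\mu V(M)\big),
\]
and Lemma \ref{two} applies with $G_0=G(z)$ and $G_1=\widetilde G(z)$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
By scaling we may take $c=1$. Fix $z$, and put $a_n=V(\theta+n\alpha)-z$ and $\nu=\int\log^+|V-z|^{-1}<t$. Then $G(z)$ is finite and $\int\log\max\{|V-z|,1\}=G(z)+\nu$. Let $y$ be so small that $t'=t-2\pi|y|>\nu$.

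Expand $\bigwedge_{n=0}^{N-1}A(\theta,y)\delta_n$. The nonzero terms correspond to injective maps $\pi$ on $[0,N-1]$ with $\pi(n)\ge n$. A fixed point $n$ contributes $a_n$, and a jump of length $k$ contributes $w_ke^{-2\pi ky}$. By injectivity, the jumps form disjoint increasing paths, each ending beyond $N-1$.

Since $\sum_k|w_k|e^{-2\pi ky}e^{kt'}<1$, the paths starting at $l$ have total absolute weight at most $Ce^{-t'(N-l)}$. Sort the terms by the leftmost starting point $l$, with $l=N$ if there is no path. The other paths contribute a factor of at most $\prod_{m\ge1}(1+Ce^{-t'm})<\infty$. Hence
\[
e^{\Phi_N(\theta,y)}\le C\sum_{l=0}^Ne^{-t'(N-l)}\prod_{0\le n<l}|a_n|\prod_{l\le n<N}\max\{|a_n|,1\}.
\]
Lemma \ref{furman} gives $L(z;y)\le G(z)$. The coefficient of $\delta_0\wedge\dots\wedge\delta_{N-1}$ is $\prod_na_n$. So $L(z;y)=G(z)$ for all small $y$, and $L_-(z)=G(z)$ if $z\notin R(V)$.

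If $V(\theta)=z$, only the term $l=0$ survives at $\theta$. Then $L_-(z)\le G(z)+\nu-t<G(z)$. Theorem \ref{thmA} now gives $\sigma(H_\omega)=R(V)$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{furman}}\label{app}
Fix $p_0\in X$. By monotone convergence there are $n$ and $T$ such that the continuous function $\psi=\frac1n\max\{\varphi_n,-T\}$ satisfies $\int\psi(\theta,p_0)\,d\theta<f(p_0)$. Cut $[0,N-1]$ into blocks of length $n$ and two shorter end pieces, in each of the $n$ possible ways. Averaging the resulting inequalities gives
\[
\varphi_N(\theta,p)\le\sum_{j=0}^{N-1}\psi(\theta+j\alpha,p)+C.
\]
The Birkhoff averages of $\psi(\cdot,p_0)$ converge uniformly, and $\psi$ and $f$ are continuous. So the claimed bound holds for all $p$ near $p_0$. Compactness of $X$ finishes the proof. \qed

\end{document}
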